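\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{restate}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1.}]\itshape}{\end{trivlist}}

\title{Completing $\epsilon$-Dense Partial Latin Squares: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many cells of a Latin square can be prescribed, if they are well spread out? A partial Latin square of order $n$ is \textbf{$\epsilon$-dense} if it uses each row, column and symbol at most $\epsilon n$ times. Bartlett proved in 2013 that such a square is completable, whatever its order, if $\epsilon<\frac1{12}$ and it has fewer than $\frac{(1-12\epsilon)^2}{10409}n^2$ filled cells.

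We give a short proof of this theorem. Its main new ingredient is a starting square in which every cell lies in $2\times2$ subsquares with three quarters of the rows. Any two cells then have such a row in common, and this removes the case analysis from the earlier argument. The proof also gives more: it allows any $\epsilon<\frac14$ and up to $\frac{(1-4\epsilon)^2}{5000}n^2$ filled cells.
\end{abstract}

\section{Summary of Results}

We state the results here and prove them in Section \ref{sec:proof}. They hold for every order $n$.

\begin{restate}{Theorem \ref{thm:main}}
Let $0\le\epsilon<\frac14$. Every $\epsilon$-dense partial Latin square of order $n$ with at most $\frac{(1-4\epsilon)^2}{5000}n^2$ filled cells is completable.
\end{restate}

The main theorem of Bartlett's thesis \cite{BartlettThesis} is a special case.

\begin{restate}{Corollary \ref{cor:bartlett}}
If $\epsilon<\frac1{12}$ and $\delta<\frac{(1-12\epsilon)^2}{10409}$, then every $\epsilon$-dense partial Latin square of order $n$ with at most $\delta n^2$ filled cells is completable.
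\end{restate}

Without a separate bound on the number of filled cells, we obtain the following.

\begin{restate}{Corollary \ref{cor:dense}}
Every $\frac1{5008}$-dense partial Latin square is completable.
\end{restate}

\section{Basic Definitions}

\begin{defn}
A \textbf{partial Latin square} of order $n$ is an $n\times n$ array whose cells are blank or hold one of $n$ symbols, with no symbol twice in a row or column. If no cell is blank, it is a \textbf{Latin square}. A partial Latin square is \textbf{completable} if some Latin square of the same order agrees with it on its filled cells. An \textbf{entry} is a triple $(r,c,s)$ such that the cell $(r,c)$ holds $s$.
\end{defn}

\begin{defn}
A \textbf{line} of a Latin square is a row, a column, or the set of cells holding a given symbol. Each line has $n$ cells, and two different lines share at most one cell. A \textbf{transversal} is a set of cells meeting every line exactly once.
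\end{defn}

The only result we quote is the following case of Ryser's theorem. We use it to dispose of squares with at most $n/2$ entries.

\begin{thm}[Ryser \cite{Ryser}]\label{thm:ryser}
If the filled cells of a partial Latin square of order $n$ form an $a\times b$ subarray with $a+b\le n$, then it is completable.
\end{thm}

\section{$\epsilon$-Dense Partial Latin Squares}

The study of $\epsilon$-dense squares begins with Daykin and H\"aggkvist \cite{DH}.

\begin{conj}
Every $\frac14$-dense partial Latin square is completable.
\end{conj}

Examples of Wanless \cite{Wanless} show that no larger constant is possible. Chetwynd and H\"aggkvist \cite{CH} reached $\epsilon=10^{-5}$ for large even orders, and Gustavsson \cite{Gustavsson} removed the parity condition with $\epsilon=10^{-7}$. Bartlett \cite{Bartlett,BartlettThesis} separated the local bound $\epsilon$ from the global bound $\delta$. He proved Corollary \ref{cor:bartlett}, which gives $\epsilon=9.8\cdot10^{-5}$ for all orders, and his thesis reaches $\frac1{6000}$ for large orders by a probabilistic argument. Andr\'en, Casselgren and Markstr\"om \cite{ACM} adapted his method to completions that avoid a given array.

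For sufficiently large $n$, far better constants are known. Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT} used iterative absorption to reduce the problem to fractional triangle decompositions. This route has led to constants near $\frac1{25}$ (Bowditch and Dukes \cite{BD}), $\frac2{25}$ (Yu and Feng \cite{YF}), $\frac15$ (He and Cheng \cite{HC}) and $0.231$ (Allsop, Bowtell, Lesgourgues and Petrova \cite{ABLP}). These arguments are long, and since they require $n$ to be large, they do not imply Bartlett's theorem.

\section{Trades and Loose Cells}

\begin{defn}
A \textbf{trade} on a Latin square rearranges the symbols in some cells so that the result is again a Latin square. An \textbf{intercalate} is a $2\times2$ subarray holding only two symbols. To \textbf{switch} it is to exchange those symbols, which is a trade.
\end{defn}

An intercalate through a cell $e$ is determined by its second row, and also by its second column. Consequently:
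\begin{equation}\label{eq:disjoint}
\text{two different intercalates through $e$ have no other cell in common.}
\end{equation}

Following Chetwynd and H\"aggkvist, Bartlett starts from a square with many intercalates and changes it by small trades until it contains the prescribed entries. He shows that most pairs of cells in a row or column can be exchanged, and he places each entry with four such exchanges. We keep this plan, and the trade in Lemma \ref{lem:swap} is the smaller of his two exchange trades.

Three things make his proof long.
\begin{enumerate}
\item His starting square need not have a transversal, so the orders $1$ and $3 \pmod 4$ require separate constructions.
\item A cell of that square forms intercalates with only half of the rows, so two cells may have no such row in common. This case requires a second, larger trade, built from the improper trades of Jacobson and Matthews \cite{JM}.
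\item Each choice must avoid overloaded rows, columns and symbols as well as previously disturbed cells. This leads to a system of inequalities with a threshold to optimize.
\end{enumerate}

We remove the first two difficulties by changing the starting square. Ours was suggested by Chein's doubling construction for loops \cite{Chein}, applied to a dihedral group, but we verify its properties directly. We remove the third with a single definition. (Counting the usable intercalates through a cell also plays a part in \cite{ACM}.)

\begin{defn}
Let $L$ be a Latin square of order $n$ in which some cells have been declared \textbf{frozen}. A cell is \textbf{loose} if it lies in at least $\frac n2+40$ intercalates that contain no frozen cell. Otherwise it is \textbf{stiff}. In particular, a loose cell is not frozen.
\end{defn}

The proof has four steps.
\begin{enumerate}
\item We build a square $L_0$ such that every square close to $L_0$ has few stiff cells.
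\item We exchange two cells of a row or column, given that two associated cells lie in enough intercalates.
\item We insert one entry into any square with few stiff cells.
\item We insert the prescribed entries one at a time, freezing each in turn.
\end{enumerate}

\section{The Proof}\label{sec:proof}

We first construct the starting square for orders $4m$ with $m$ odd.

\begin{lem}\label{lem:base}
For odd $m$, there is a Latin square $M$ of order $4m$ with $m$ disjoint transversals and with a family $\mathcal I$ of intercalates such that every cell lies in exactly $3m$ members of $\mathcal I$.
\end{lem}

\begin{proof}
Let $\mathbb F_4=\{0,1,\omega,\omega^2\}$ be the field of order $4$. Put $\sigma_0=1$ and $\sigma_i=-1$ for $i\ne0$. Index the rows, columns and symbols by $\mathbb F_4\times\mathbb Z_m$, and let $\big((i,x),(j,y),(k,z)\big)$ be an entry of $M$ when
\[
i+j+k=0\qquad\text{and}\qquad \sigma_jx+\sigma_ky+\sigma_iz=0 .
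\]
Any two members of an entry determine the third, so $M$ is a Latin square. For each $a\in\mathbb Z_m$, the entries $\big((i,x),(\omega i,x+a),(\omega^2i,-2x-a)\big)$ form a transversal, because $m$ is odd. These $m$ transversals are disjoint.

Let $\mathcal I$ consist of the intercalates whose two rows have different first coordinates. Fix an entry as above and one of the $3m$ rows $(i',x')$ with $i'\neq i$. It suffices to find an intercalate through this entry with this second row. Put $d=i+i'$, $j'=j+d$ and $k'=k+d$, and consider
\begin{align*}
E_1&=\sigma_jx+\sigma_ky+\sigma_iz, & E_2&=\sigma_{j'}x+\sigma_{k'}y'+\sigma_iz',\\
E_3&=\sigma_jx'+\sigma_{k'}y+\sigma_{i'}z', & E_4&=\sigma_{j'}x'+\sigma_ky'+\sigma_{i'}z .
\end{align*}
The rows $(i,x),(i',x')$ and columns $(j,y),(j',y')$ carry an intercalate on the symbols $(k,z),(k',z')$ if all four expressions vanish. We have $E_1=0$, and we choose $z'$ and $y'$ so that $E_3=E_4=0$.

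Put $\alpha=\sigma_i\sigma_{i'}$, $\beta=\sigma_j\sigma_{j'}$ and $\gamma=\sigma_k\sigma_{k'}$. These signs equal $-1$ exactly when $i$, $j$, $k$, respectively, lie in $\{0,d\}$. That subgroup has index $2$ and $i+j+k=0$, so it contains an odd number of $i,j,k$. Hence $\alpha\beta\gamma=-1$, and therefore
\[
\beta E_2+\gamma E_3+\alpha E_4=E_1+(\gamma+\alpha\beta)\sigma_jx'+(\alpha+\beta\gamma)\sigma_ky'+(\beta+\gamma\alpha)\sigma_iz'=E_1 .
\]
Thus $E_2=0$ as well.
\end{proof}

The transversals let us reach the remaining orders by the standard device of prolongation. A double count then bounds the number of stiff cells.

\begin{lem}\label{lem:stiff}
For $n\ge2000$, there is a Latin square $L_0$ of order $n$ with the following property. If $L$ is a Latin square of order $n$ in which at most $q$ cells are frozen or differ from $L_0$, then $L$ has at most $11q+91n$ stiff cells.
\end{lem}

\begin{proof}
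Write $n=4m+h$ with $m$ odd and $0\le h\le7$, so that $m>440$. Take $M$ and $\mathcal I$ from Lemma \ref{lem:base}, with disjoint transversals $T_1,\dots,T_h$. Add rows, columns and symbols $\infty_1,\dots,\infty_h$. Replace each entry $(r,c,s)$ of $T_j$ by the three entries $(\infty_j,c,s)$, $(r,\infty_j,s)$ and $(r,c,\infty_j)$, and fill the new $h\times h$ corner with a Latin square on the new symbols. The result is a Latin square $L_0$. It has at most $14n$ new cells, and it differs from $M$ in at most $7n$ old cells.

Let $D$ be the set of old cells that are frozen or in which $L$ differs from $M$, so that $|D|\le q+7n$. A member of $\mathcal I$ that avoids $D$ is an intercalate of $L$ with no frozen cell. So a stiff old cell outside $D$ lies in more than
\[
3m-\tfrac n2-40>m-44>0.9m
\]
members of $\mathcal I$ that meet $D$. At most $3m|D|$ members of $\mathcal I$ meet $D$, and each has at most three cells outside $D$. Hence there are at most $10|D|$ stiff old cells outside $D$. In all, at most $14n+11|D|\le11q+91n$ cells are stiff.
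\end{proof}

We turn to exchanges. Suppose that two cells $(u,c)$ and $(u,c')$ of a row hold $s$ and $s'$. Their \textbf{cross cells} are the cell of column $c$ holding $s'$ and the cell of column $c'$ holding $s$. The cross cells of two cells in a column are defined by transposing.

\begin{lem}\label{lem:swap}
In a Latin square of order $n$, take two cells in a common row or column, and a set $X$ of cells containing both. Suppose that each of their cross cells lies in more than $n/2$ intercalates whose other three cells are outside $X$. Then some trade exchanges the symbols in the two cells, and otherwise changes only the cross cells and at most six cells outside $X$.
\end{lem}

\begin{proof}
By symmetry we may take the cells to be $(u,c)$ and $(u,c')$, as above. Each cross cell has more than $n/2$ possible second rows. So we can choose such intercalates $I$ and $I'$, through the cross cells in columns $c$ and $c'$ respectively, with the same second row $\rho$. Since $(\rho,c)\notin X$, we have $\rho\ne u$.

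In row $\rho$, the intercalate $I$ uses the cell in column $c$ and the cell holding $s'$, while $I'$ uses the cell in column $c'$ and the cell holding $s$. These four cells are distinct because $\rho\neq u$. Thus $I$ and $I'$ lie in different columns and are disjoint.

Switch $I$ and $I'$. Now $(\rho,c)$ holds $s'$ and $(\rho,c')$ holds $s$, so rows $u,\rho$ and columns $c,c'$ form an intercalate. Switch it too. The total effect is shown below, where the last two rows may coincide.
\[
\begin{array}{c|cccc}
 &c&c'&&\\\hline
u&s&s'&\cdot&\cdot\\
\rho&v&v'&s'&s\\
 &s'&\cdot&v&\cdot\\
 &\cdot&s&\cdot&v'
\end{array}
\quad\longmapsto\quad
\begin{array}{c|cccc}
 &c&c'&&\\\hline
u&s'&s&\cdot&\cdot\\
\rho&s&s'&v&v'\\
 &v&\cdot&s'&\cdot\\
 &\cdot&v'&\cdot&s
\end{array}\qedhere
\]
\end{proof}

The next lemma inserts one entry. It makes no reference to $L_0$.

\begin{lem}\label{lem:insert}
Let $L$ be a Latin square of order $n$ with at most $\epsilon n$ frozen cells in each line and $B$ stiff cells in all. Put $g=(1-4\epsilon)n$, and suppose that
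\[
g>118\qquad\text{and}\qquad 6B<(g-118)^2 .
\]
Let $(r_1,c_1)$ hold $s_1$, and let $(r_1,c_2)$ and $(r_2,c_1)$ both hold $s_2\ne s_1$. If none of these three cells is frozen, then some trade puts $s_2$ in $(r_1,c_1)$ and changes at most $45$ cells, none of them frozen.
\end{lem}

\begin{proof}
We aim to perform the trade
\begin{equation}\label{eq:trade}
\begin{array}{c|cccc}
 &c_1&c_2&y_1&y_2\\\hline
r_1&s_1&s_2&t&\cdot\\
r_2&s_2&\cdot&\cdot&t\\
x_1&t&\cdot&s_1&\cdot\\
x_2&\cdot&t&\cdot&s_2
\end{array}
\quad\longmapsto\quad
\begin{array}{c|cccc}
 &c_1&c_2&y_1&y_2\\\hline
r_1&s_2&t&s_1&\cdot\\
r_2&t&\cdot&\cdot&s_2\\
x_1&s_1&\cdot&t&\cdot\\
x_2&\cdot&s_2&\cdot&t
\end{array}
\end{equation}
We will choose a symbol $t$ and cells $(x_i,y_i)$ holding $s_i$, and then use Lemma \ref{lem:swap} to move four copies of $t$ into position.

\medskip\noindent\textbf{Choosing $t$.} For a symbol $t$ and $i=1,2$, let $(r_i,a_i)$ and $(b_i,c_i)$ be the cells holding $t$ in row $r_i$ and column $c_i$. We require that these four cells are not frozen, and that $t$ does not occur in the subarray $\{r_1,r_2\}\times\{c_1,c_2\}$. At least $n-4\epsilon n-3=g-3$ symbols qualify.

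Write $f(\ell)$ for the number of stiff cells in the line $\ell$, and put
\[
w(t)=2f(t)+f(a_1)+f(a_2)+f(b_1)+f(b_2).
\]
As $t$ runs over the symbols, each $a_i$ runs over the columns and each $b_i$ over the rows. So $\sum_t w(t)=6B$, and we can fix a qualifying $t$ with
\[
w(t)\le \frac{6B}{g-3}<g-118 .
\]
\textbf{Mark} the three cells in the statement and the four cells $(r_i,a_i)$, $(b_i,c_i)$. These seven cells are distinct.

\medskip\noindent\textbf{Choosing $(x_i,y_i)$.} Do the following for $i=1$ and then for $i=2$. A cell $(x,y)$ holding $s_i$ determines seven cells. As $(x,y)$ runs over its $n$ possible positions, each of the seven runs once through a line.
\begin{center}
\begin{tabular}{cll}
 & Cell & Line\\\hline
1 & $(x,y)$ & symbol $s_i$\\
2 & $(r_i,y)$ & row $r_i$\\
3 & $(x,c_i)$ & column $c_i$\\
4 & the cell of column $y$ holding $t$ & symbol $t$\\
5 & the cell of column $a_i$ holding $L(r_i,y)$ & column $a_i$\\
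6 & the cell of row $x$ holding $t$ & symbol $t$\\
7 & the cell of row $b_i$ holding $L(x,c_i)$ & row $b_i$
\end{tabular}
\end{center}
Cells 4 and 5 are the cross cells of $(r_i,y)$ and $(r_i,a_i)$. Cells 6 and 7 are the cross cells of $(x,c_i)$ and $(b_i,c_i)$. We impose four conditions.
\begin{itemize}
\item Cells 1--3 are not frozen. This rules out at most $3\epsilon n$ positions.
\item Cells 4--7 are loose. This rules out at most $w(t)$ positions.
\item None of the seven is already marked. At most $14$ cells are marked, so this rules out at most $98$ positions.
\item The seven are distinct. Cells 4 and 6 never coincide, since $(x,y)$ does not hold $t$. Each of the other $20$ pairs runs through two different lines, since $t\ne s_i$, $a_i\ne c_i$ and $b_i\ne r_i$, and so coincides at most once. This rules out at most $20$ positions.
\end{itemize}
As $3\epsilon n+w(t)+118<n$, some position $(x_i,y_i)$ remains. Mark its seven cells. After both rounds, $21$ distinct cells are marked, and none is frozen.

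\medskip\noindent\textbf{Trading.} For $i=1,2$, exchange $(r_i,y_i)$ with $(r_i,a_i)$, and exchange $(x_i,c_i)$ with $(b_i,c_i)$. We make these four exchanges in turn by Lemma \ref{lem:swap}, taking $X$ to be the set of frozen or marked cells. After each exchange we mark the further cells that it changed, of which there are at most six.

To see that the lemma applies each time, note that the four pairs and their cross cells make up $16$ distinct marked cells. So each pair and its cross cells are unchanged until their turn comes. At that time at most $21+18=39$ cells are marked, and only marked cells have changed. Each cross cell $e$ was loose in $L$. By \eqref{eq:disjoint}, at most $39$ of its intercalates in $L$ contain another marked cell. Hence more than $n/2$ of them are still intercalates and have their other three cells outside $X$, as required.

Now the four distinct cells $(r_i,y_i)$ and $(x_i,c_i)$ all hold $t$, so their rows are distinct and their columns are distinct. The other five cells shown in \eqref{eq:trade} are unchanged, so we can perform that trade. Only marked cells have changed, and there are at most $21+24=45$ of them.
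\end{proof}

It remains to repeat the insertion.

\begin{thm}\label{thm:main}
Let $0\le\epsilon<\frac14$. Every $\epsilon$-dense partial Latin square of order $n$ with at most $\frac{(1-4\epsilon)^2}{5000}n^2$ filled cells is completable.
\end{thm}

\begin{proof}
Let $P$ be such a square, with $p$ entries. Put $g=(1-4\epsilon)n$, so that $p\le g^2/5000$.

If $p\le n/2$, the entries lie in a $p\times p$ subarray. Fill its blank cells one by one, which is possible because at most $2p-2<n$ symbols are forbidden in each. Then apply Theorem \ref{thm:ryser}.

Suppose that $p>n/2$. Then $g\le n<2p\le g^2/2500$, so $n\geq g>2500$. Start with the square $L=L_0$ of Lemma \ref{lem:stiff} and no frozen cells, and treat the entries of $P$ in any order. After $j$ entries we maintain the following:
\begin{itemize}
\item the frozen cells are the cells of those entries, and $L$ agrees with $P$ on them;
\item at most $45j$ cells are frozen or differ from $L_0$.
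\end{itemize}
By the first property, each line of $L$ has at most $\epsilon n$ frozen cells. By the second property and Lemma \ref{lem:stiff}, the number $B$ of stiff cells is at most $495p+91n<677p$. Therefore
\[
6B<\frac{4062}{5000}\,g^2<0.9\,g^2<(g-118)^2 .
\]

Let $(r,c,s)$ be the next entry. If $L(r,c)=s$, freeze $(r,c)$. Otherwise, consider $(r,c)$ and the cells of $L$ holding $s$ in row $r$ and in column $c$. None of them is frozen, because $P$ is a partial Latin square. So Lemma \ref{lem:insert} puts $s$ in $(r,c)$ by changing at most $45$ unfrozen cells, including $(r,c)$ itself, which we then freeze. Both properties are preserved, and after $p$ steps $L$ is a completion of $P$.
\end{proof}

\begin{cor}\label{cor:bartlett}
If $\epsilon<\frac1{12}$ and $\delta<\frac{(1-12\epsilon)^2}{10409}$, then every $\epsilon$-dense partial Latin square of order $n$ with at most $\delta n^2$ filled cells is completable.
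\end{cor}

\begin{cor}\label{cor:dense}
Every $\frac1{5008}$-dense partial Latin square is completable.
\end{cor}

\begin{proof}
For the first corollary, $0<1-12\epsilon\le1-4\epsilon$ and $10409>5000$. For the second, an $\epsilon$-dense square has at most $\epsilon n^2$ filled cells, and $\epsilon=\frac1{5008}$ satisfies $5000\epsilon=1-8\epsilon<(1-4\epsilon)^2$.
\end{proof}

\section{Future Directions}

Theorem \ref{thm:main} allows the local density to approach the conjectured value $\frac14$, but its global bound is small. Nearly all of the loss comes from three factors: each entry changes up to $45$ cells, each changed cell accounts for up to $11$ stiff cells, and the choice of $t$ costs a factor of $6$. A smaller trade, or a way to reuse changed cells, would improve the constant.

One can also ask how large $\epsilon$ may be when $\delta$ is allowed to be arbitrarily small. Our bound of $\frac14$ comes from the four cells that must be unfrozen when we choose $t$. The answer is at most $\frac12$, since a half-filled row and a half-filled column with disjoint symbols leave nothing for the blank cell where they meet. We do not know where between these values the threshold lies.

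\end{document}
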